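\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,caption}
\usepackage[noend]{algpseudocode}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\util}{Util}
\newcommand{\grid}{\textsc{Grid Bidder}}
\newcommand{\sample}{\textsc{Sample and Bid}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Transparency in Repeated First-Price Auctions:\\ A Short Proof of the Minimax Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

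\begin{document}
\maketitle

\begin{abstract}
A bidder takes part in repeated first-price auctions and learns what an item is worth only by winning it. Cesa-Bianchi, Cesari, Colomboni, Fusco, and Leonardi determined the minimax regret of this problem, up to logarithmic factors, for four kinds of feedback and four kinds of environment. We give a short, self-contained proof of their entire characterization. A symmetry argument replaces uniform convergence in the upper bounds. Both sublinear lower bounds come from a single family of instances in which the competing bid is always uniform. We recover every bound of the original paper with a better constant, and we remove the logarithmic factor from the $T^{2/3}$ rate for semi-transparent feedback.
\end{abstract}

\section{Introduction}

Much of online advertising is sold through first-price auctions. An advertiser in these markets has to bid before knowing the competing bids, and often before knowing the value of the impression. How quickly it learns depends on what the platform discloses after each sale, that is, on the \emph{transparency} of the auction. \citet{source} studied this dependence through the following protocol.

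\begin{algorithm}[h!]
\caption*{\textbf{Bidding Protocol}}
\begin{algorithmic}
\For{$t=1,\dots,T$}
\State The environment fixes a hidden valuation $V_t$ and a hidden highest competing bid $M_t$
\State The learner bids $B_t$ and earns $\util_t(B_t)$, where $\util_t(b)=(V_t-b)\ind{b\ge M_t}$
\State Feedback $Z_t$ is disclosed
\EndFor
\end{algorithmic}
\end{algorithm}

Their main result sorts sixteen combinations of feedback and environment into three regimes of regret: $\sqrt T$, $T^{2/3}$, and $T$. Its proof uses VC theory, three base learning algorithms, a restarting scheme, four separate hard constructions, and a measure-theoretic simulation theorem. Here we prove the same result with much less. The only outside tools we use are textbook properties of the Kullback--Leibler divergence.

\subsection{Overview of Our Results}

The terms in the following statement are defined in Section~\ref{s:model}.

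\begin{maintheorem}
Fix a smoothness parameter $\sigma\in(0,1/8]$. The minimax regret of each of the sixteen problems has the order shown in Table~\ref{t:rates}. The entries $T^{2/3}$ and $T$ are tight up to constant factors. An entry $\sqrt T$ means that the minimax regret is $\Omega(\sqrt T)$ and $O(\sqrt{T\ln T})$.
\end{maintheorem}

\begin{table}[h!]
\centering
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{Stochastic i.i.d.}&\multicolumn{2}{c}{Adversarial}\\
Feedback&Smooth&General&Smooth&General\\
\midrule
Full&$\sqrt T$&$\sqrt T$&$\sqrt T$&$T$\\
Transparent&$\sqrt T$&$\sqrt T$&$\sqrt T$&$T$\\
Semi-transparent&$T^{2/3}$&$T^{2/3}$&$T^{2/3}$&$T$\\
Bandit&$T^{2/3}$&$T$&$T^{2/3}$&$T$\\
\bottomrule
\end{tabular}
\caption{The minimax rates.}\label{t:rates}
\end{table}

As in \cite{source}, the characterization follows from eight bounds. We keep their numbering, and Table~\ref{t:bounds} compares the statements. Our bounds hold for every $T\ge1$. The two smooth lower bounds hold for $\sigma\le1/8$, whereas the original ones require $\sigma\le1/66$ and $\sigma\le1/9$.

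\begin{table}[h!]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clll}
\toprule
Thm.&Setting&Bound in \cite{source}&Bound proved here\\
\midrule
1&i.i.d., bandit&$\ge T/13$&$\ge T/4$\\
2&i.i.d., semi-transparent&$\le16(13+\sqrt{\ln T})T^{2/3}$&$\le10\,T^{2/3}$\\
3&smooth i.i.d., semi-transparent&$\ge3\cdot10^{-4}\,T^{2/3}$&$\ge T^{2/3}/512$\\
4&i.i.d., transparent&$\le3+c\sqrt{T\ln T}$, \ $c\approx67.3$&$\le2\sqrt T+4\sqrt{T\ln T}$\\
5&smooth i.i.d., full&$\ge\sqrt T/2048$&$\ge\sqrt T/512$\\
6&smooth adversarial, bandit&$\le29\,T^{2/3}/\sigma$&$\le(8+1/\sigma)T^{2/3}$\\
7&smooth adversarial, transparent&$\le6(1/\sigma+\sqrt{\ln T})\sqrt T$&$\le1/\sigma+4\sqrt{T\ln T}$\\
8&adversarial, full&$\ge T/24$&$\ge T/4$\\
\bottomrule
\end{tabular}
\caption{The eight regret bounds.}\label{t:bounds}
\end{table}

\subsection{Technical Challenges}

\paragraph{The utility function.}
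Utilities are discontinuous, so a finite grid of bids may miss every good bid. In the i.i.d.\ case, \cite{source} builds the grid from samples and controls all its gaps at once by a VC bound. But the regret compares the learner with one fixed bid, so only the gap just below that bid matters. If the grid consists of $0$ and $K-1$ samples, a fresh sample falls in that gap with probability at most $1/K$, by symmetry. This removes the need for concentration, for thinning the sample, and for rebuilding the grid.

\paragraph{The feedback models.}
On a grid, transparent feedback splits the bids into two blocks, winners and losers, and reveals the utilities in the block of the posted bid. Bandit feedback does the same with blocks of size one. One standard potential calculation handles both.

\paragraph{Lower bounds.}
The longest proof in \cite{source} is the $T^{2/3}$ lower bound. It flattens the expected utility by shaping the density of the competing bid, perturbs that density on four rectangles, and then simulates the auction feedback inside an auxiliary bandit problem. We keep the competing bid uniform and flatten the utility by making the conditional mean of the valuation linear. All dependence on the instance then passes through one coin. A lost auction reveals nothing, and a won auction reveals only that coin, so the information gained can be bounded directly. The same family, with two members, gives the $\sqrt T$ lower bound. In the two linear lower bounds, the learner is effectively paying at least $1/2$ for a fair coin, which avoids both counting and case analysis.

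\subsection{Related Work}

\paragraph{Auctions with unknown valuations.}
The closest work is \cite{source}, to which the model and the characterization are due. We also take from it the idea of using observed competing bids as a grid, the rounding inequality of Lemma~\ref{l:round}, and the general shape of the hard instances: a tent on a plateau, or a tiny interval of good bids. Our contribution is the shorter route to their results, and we use none of their lemmas without proof. Estimators based on the win/lose outcome go back to \citet{weed} and \citet{feng}. More recently, \citet{wen} proved a $\sqrt T$ lower bound using a fixed law for the competing bid and Bernoulli valuations. Their instances are not smooth in the sense required here.

\paragraph{Other $T^{2/3}$ lower bounds.}
Hiding a bump in a flat reward function is a method of \citet{kl}. It has since been used for market making \cite{mm} and for first-price auctions with known valuations \cite{potfer}. Known-valuation instances cannot give Theorem~\ref{th:3}, because their semi-transparent regret is $\widetilde O(\sqrt T)$ \cite{han}. Our base instance is a break-even version of the classical lemons example \cite{akerlof}.

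\paragraph{Tools from online learning.}
Lemma~\ref{l:grid} is standard, and we prove it for completeness. Its algorithms are Exp3-SET \cite{alon} and INF \cite{inf}, analyzed through potentials in the manner of \cite{abernethy}. The symmetry step in Proposition~\ref{p:sample} is a leave-one-out argument, as in \cite{hlw}. The averaging in Lemma~\ref{l:test} is that of \citet{auer}. The sequence in Theorem~\ref{th:8} is the usual binary-search adversary for thresholds \cite{littlestone}.

\section{The Learning Model}\label{s:model}

Valuations and bids lie in $[0,1]$. An algorithm $\cA$ knows $T$ and computes $B_t$ from $Z_1,\dots,Z_{t-1}$ and a random seed that is independent of the environment. Its regret over a class of environments is
\[
R_T(\cA)=\sup_{\text{environments}}\ \sup_{b\in[0,1]}\ \E\Bigl[\sum_{t=1}^T\bigl(\util_t(b)-\util_t(B_t)\bigr)\Bigr],
\]
and the minimax regret is $\inf_\cA R_T(\cA)$.

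\paragraph{The environments.}
In an \emph{i.i.d.}\ environment the pairs $(V_t,M_t)$ are independent with a common law. In an \emph{adversarial} environment they form an arbitrary sequence fixed in advance. For $\sigma\in(0,1]$, a law on $[0,1]^2$ is \emph{$\sigma$-smooth} if it has a density bounded by $1/\sigma$. A \emph{smooth i.i.d.}\ environment has a $\sigma$-smooth common law. A \emph{smooth adversarial} environment is any random sequence in which each pair has a $\sigma$-smooth law, with arbitrary dependence across rounds.

\paragraph{The feedback.}
The learner always finds out whether it won. In addition, it observes the following.
\begin{center}
\begin{tabular}{lcccc}
\toprule
&Full&Transparent&Semi-transparent&Bandit\\
\midrule
After a win ($B_t\ge M_t$)&$V_t,M_t$&$V_t,M_t$&$V_t$&$V_t$\\
After a loss ($B_t<M_t$)&$V_t,M_t$&$M_t$&$M_t$&nothing\\
\bottomrule
\end{tabular}
\end{center}

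\paragraph{From the eight bounds to the Main Theorem.}
Minimax regret cannot decrease when the feedback gets poorer or the class of environments gets larger. Smooth i.i.d.\ environments belong to both the i.i.d.\ class and the smooth adversarial class. So the $\sqrt T$ entries of Table~\ref{t:rates} follow from Theorems~\ref{th:4}, \ref{th:5}, and~\ref{th:7}, and the $T^{2/3}$ entries from Theorems~\ref{th:2}, \ref{th:3}, and~\ref{th:6}. The $T$ entries follow from Theorems~\ref{th:1} and~\ref{th:8}, since always bidding $0$ has regret at most $T$.

\section{The Stochastic i.i.d.\ Setting}

We treat the feedback models from poorest to richest. The tools introduced in Section~\ref{s:semi} are reused for all the remaining sublinear bounds.

\subsection{I.I.D.\ -- Bandit Feedback}

We start from an instance in which no bid is profitable, and then lower the price of the valuable items by an amount too small to notice.

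\begin{theorem}\label{th:1}
With i.i.d.\ environments and bandit feedback, every algorithm $\cA$ has $R_T(\cA)\ge T/4$.
\end{theorem}

\begin{proof}
Let $V_1,V_2,\dots$ be independent fair bits. For $\e\in[0,1/2]$, environment $\e$ sets $M_t=1/2-\e V_t$. Run $\cA$ in all these environments with the same bits and the same seed.

In environment $0$, the bid $B_t$ is independent of $V_t$, so it earns $\E[(1/2-B_t)\ind{B_t\ge1/2}]\le0$. Let $E_\e$ be the event that one of the $T$ bids of this run lies in $[1/2-\e,1/2)$. These events decrease to the empty set as $\e\downarrow0$, so $\Pb[E_\e]\to0$.

A bid outside $[1/2-\e,1/2)$ gets the same feedback and utility in environments $0$ and $\e$. By induction on $t$, the two runs coincide outside $E_\e$. Hence $\cA$ earns at most $2T\,\Pb[E_\e]$ in expectation in environment $\e$. For $\e>0$, the fixed bid $1/2-\e$ wins exactly when $V_t=1$, and so earns at least $T/4$ in expectation. Let $\e\downarrow0$.
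\end{proof}

\subsection{I.I.D.\ -- Semi-Transparent Feedback}\label{s:semi}

\subsubsection{A $T^{2/3}$ Upper Bound}

We first learn on a finite grid $\cX\subset[0,1]$, working with the losses $\ell_t(x)=1-\util_t(x)\in[0,2]$. The algorithm has two versions, each given by a convex function $\varphi$ and a partition of $\cX$ into blocks. We write $C_t(x)$ for the block containing $x$ in round $t$.
\begin{itemize}
\item \emph{Bandit version:} $\varphi(z)=1/z$ on $(0,\infty)$, and the blocks are singletons.
\item \emph{Transparent version:} $\varphi(z)=e^{-z}$ on $\R$, and the blocks are $\{x<M_t\}$ and $\{x\ge M_t\}$.
\end{itemize}
In each version, the corresponding feedback reveals the block $C_t(B_t)$ and the losses of all its members. Thus the following algorithm can be implemented.

\begin{algorithm}[h!]
\caption*{\grid}
\begin{algorithmic}[1]
\State \textbf{input:} grid $\cX$, rate $\eta>0$; set $L_0(x)\gets0$ for all $x\in\cX$
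\For{$t=1,2,\dots$}
\State Choose $\lambda_t$ so that the numbers $p_t(x)=-\varphi'\bigl(\lambda_t+L_{t-1}(x)\bigr)$ sum to $1$
\State Bid $B_t\sim p_t$
\State Set $y_t(x)\gets\eta\,\ell_t(x)\,\ind{B_t\in C_t(x)}/p_t\bigl(C_t(x)\bigr)$ and $L_t(x)\gets L_{t-1}(x)+y_t(x)$ for all $x$
\EndFor
\end{algorithmic}
\end{algorithm}

The number $\lambda_t$ exists because the sum decreases continuously from $\infty$ to $0$ over the admissible values of $\lambda$.

\begin{lemma}\label{l:grid}
Let $|\cX|\le K$. For a rate $\eta$ depending only on $K$ and $T$, on every fixed sequence of at most $T$ auctions, the expected regret of \grid{} against each $x\in\cX$ is at most
\[
\rho=\begin{cases}4\sqrt{2KT}&\text{in the bandit version,}\\4\sqrt{T\ln K}&\text{in the transparent version.}\end{cases}
\]
\end{lemma}

\begin{proof}
Assume $K\ge2$, since a one-point grid has no regret. Define
\[
\Phi_t=\min_\lambda\Bigl\{\lambda+\sum_x\varphi\bigl(\lambda+L_t(x)\bigr)\Bigr\}.
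\]
By convexity, $\lambda_t$ attains the minimum in $\Phi_{t-1}$. Use the same $\lambda_t$ in $\Phi_t$. As $y_t\ge0$ and $\varphi''$ is decreasing, Taylor's formula gives
\[
\Phi_t\le\Phi_{t-1}-\sum_xp_t(x)y_t(x)+\frac12\sum_x\varphi''\bigl(\lambda_t+L_{t-1}(x)\bigr)y_t(x)^2.
\]
Given the past, $y_t(x)$ has mean $\eta\ell_t(x)$ and second moment at most $4\eta^2/p_t(C_t(x))$. The last term therefore has conditional mean at most $4\eta^2Q$, with $Q$ as follows.
\begin{itemize}
\item In the bandit version, $\varphi''=2p_t^{3/2}$ and $\sum_x\sqrt{p_t(x)}\le\sqrt K$, so we take $Q=\sqrt K$.
\item In the transparent version, $\varphi''=p_t$ and $\sum_xp_t(x)/p_t(C_t(x))\le2$, so we take $Q=1$.
\end{itemize}
Let $n\le T$ be the number of rounds and let $c=\min_z(z+\varphi(z))$. Keeping only the summand of $x$ shows that $\Phi_n\ge c-L_n(x)$. Also $\Phi_0-c\le D$, where $D=2\sqrt K$ in the bandit version ($\Phi_0=2\sqrt{|\cX|}$, $c=2$) and $D=\ln K$ in the transparent one ($\Phi_0=1+\ln|\cX|$, $c=1$). Summing over the rounds and taking expectations,
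\[
\eta\,\E\sum_{t=1}^n\bigl(\ell_t(B_t)-\ell_t(x)\bigr)\le D+4\eta^2QT.
\]
The choice $\eta=\sqrt{D/(4QT)}$ bounds the regret by $4\sqrt{DQT}=\rho$.
\end{proof}

Next we compare an arbitrary bid with the grid. If $0\in\cX$, let $b^-$ denote the largest grid point that is at most $b$.

\begin{lemma}\label{l:round}
For every $b\in[0,1]$, we have $\util_t(b)\le\util_t(b^-)+\ind{b^-<M_t\le b}$.
\end{lemma}

\begin{proof}
If both bids win, $b^-$ pays no more than $b$. If both lose, both earn $0$. Otherwise $b^-<M_t\le b$, so $b^-$ earns $0$ and $b$ earns at most $1$.
\end{proof}

It remains to choose the grid. With semi-transparent or richer feedback, bidding $0$ reveals $M_t$: either the bid loses and $M_t$ is disclosed, or it wins and $M_t=0$.

\begin{algorithm}[h!]
\caption*{\sample}
\begin{algorithmic}[1]
\State \textbf{input:} an integer $1\le K\le T$
\State Bid $0$ in rounds $1,\dots,K-1$
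\State Run \grid{} on $\cX=\{0,M_1,\dots,M_{K-1}\}$ in rounds $K,\dots,T$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{p:sample}
In every i.i.d.\ environment, \sample{} has regret at most $K-1+T/K+\rho$, with $\rho$ as in Lemma~\ref{l:grid}.
\end{proposition}

\begin{proof}
Fix $b$. Each of the first $K-1$ rounds costs at most $1$. Now fix $t\ge K$ and consider the $K$ variables $M_1,\dots,M_{K-1},M_t$. Call one of them the \emph{leader} if it is at most $b$ and strictly exceeds all the others that are at most $b$. There is at most one leader, so by symmetry $M_t$ is the leader with probability at most $1/K$. If $b^-<M_t\le b$, then $M_t$ is the leader. By Lemma~\ref{l:round}, replacing $b$ with $b^-$ in rounds $K,\dots,T$ therefore costs at most $T/K$ in expectation.

Finally, condition on the whole sequence of auctions. This fixes $\cX$ and $b^-$, and Lemma~\ref{l:grid} bounds the regret against $b^-$ in these rounds by $\rho$.
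\end{proof}

\begin{theorem}\label{th:2}
With i.i.d.\ environments and semi-transparent feedback, some algorithm $\cA$ has $R_T(\cA)\le10\,T^{2/3}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:sample} to the bandit version with $K=\lceil T^{1/3}\rceil\le2T^{1/3}$. The three terms are at most $T^{1/3}$, $T^{2/3}$, and $8T^{2/3}$.
\end{proof}

\subsubsection{A $T^{2/3}$ Lower Bound for Smooth Environments}

\paragraph{The hard family.}
Fix an integer $K\ge2$ and a slope $\alpha\in(0,1/8]$. Let $I_1,\dots,I_K$ be disjoint open subintervals of $(1/4,3/4)$, each of length $1/(2K)$. Let $H_k(s)=\alpha\operatorname{dist}(s,\R\setminus I_k)$ be the tent over $I_k$, which has height $\alpha/(4K)$, and let $H_0=0$. We set $H_k'=0$ at the corners of the tent.

For $k=0,\dots,K$, the i.i.d.\ environment $\Pb^k$ generates each pair as follows. Draw $S$ and $U$ independently and uniformly from $[0,1]$. Then toss a coin $Y\in\{0,1\}$ with success probability $S+H_k'(S)$, and set
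\[
M=\frac{1+S}{4},\qquad V=\frac{Y+U}{2}.
\]
The success probability lies in $[1/8,7/8]$ when $S\in I_k$ and equals $S$ otherwise, so the coin is well defined. The density of $M$ is at most $4$ and the conditional density of $V$ is at most $2$. Hence every $\Pb^k$ is $1/8$-smooth.

Write a bid as $b=(1+s)/4$, so that it wins exactly when $S\le s$. For $s\in[0,1]$,
\begin{equation}\label{e:mass}
\Pb^k[S\le s]=s,\qquad\Pb^k[S\le s,\,Y=1]=\frac{s^2}{2}+H_k(s).
\end{equation}
Since $U/2$ has mean $1/4$, the expected utility is
\begin{equation}\label{e:util}
\E^k[\util_t(b)]=\frac s4+\frac12\Bigl(\frac{s^2}{2}+H_k(s)\Bigr)-\frac{s(1+s)}{4}=\frac{H_k(s)}{2}.
\end{equation}
A bid with $s<0$ never wins, and a bid with $s>1$ earns less than the bid with $s=1$. So for $k\ge1$, the best bid under $\Pb^k$ earns $\alpha/(8K)$ per round, while bids with $s\notin I_k$ earn at most $0$.

\paragraph{From information to regret.}
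We use four standard facts (see, e.g., \cite[Chapters~14--15]{ls}). The first is the chain rule for $\KL$. The second is that applying the same map to two laws cannot increase their divergence. The third is Pinsker's inequality, in the form $|\E_PF-\E_QF|\le\sqrt{\KL(P\|Q)/2}$ for $F$ with values in $[0,1]$. The fourth is the bound
\begin{equation}\label{e:chi}
\KL(P\|Q)\le\int\frac{(p-q)^2}{q}
\end{equation}
for laws with densities $p$ and $q$ with respect to a common measure.

Given a feedback model, let $d_k(b)=\KL(P\|Q)$, where $P$ and $Q$ are the laws of one round of feedback to the bid $b$ under $\Pb^0$ and $\Pb^k$, respectively.

\begin{lemma}\label{l:test}
If $T\sum_{k=1}^Kd_k(b)\le K/8$ for every $b$, then every algorithm has regret at least $\alpha T/(32K)$ in one of the environments $\Pb^1,\dots,\Pb^K$.
\end{lemma}

\begin{proof}
Let $F_k$ be the fraction of rounds in which $4B_t-1\in I_k$, so that $\sum_kF_k\le1$. By the chain rule, the divergence between the laws of $(\text{seed},Z_1,\dots,Z_T)$ under $\Pb^0$ and $\Pb^k$ is $\kappa_k=\E^0\sum_td_k(B_t)$. The hypothesis gives $\sum_k\kappa_k\le K/8$. By Pinsker's and Jensen's inequalities,
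\[
\frac1K\sum_{k=1}^K\E^k[F_k]\le\frac1K\sum_{k=1}^K\Bigl(\E^0[F_k]+\sqrt{\kappa_k/2}\Bigr)\le\frac1K+\frac14\le\frac34.
\]
So for some $k$, under $\Pb^k$, at least $T/4$ rounds in expectation have $4B_t-1\notin I_k$. By \eqref{e:util} and the observation following it, each such round costs at least $\alpha/(8K)$, and no round has negative expected cost.
\end{proof}

\begin{theorem}\label{th:3}
Let $\sigma\le1/8$. With $\sigma$-smooth i.i.d.\ environments and semi-transparent feedback, every algorithm $\cA$ has $R_T(\cA)\ge T^{2/3}/512$.
\end{theorem}

\begin{proof}
Fix a bid $b=(1+s)/4$. Let $W=(\text{win},Y)$ if $S\le s$, and $W=(\text{loss},S)$ otherwise. The feedback is a function of $W$ and the independent noise $U$, so it suffices to compare the laws of $W$.

The losing part of this law is the same for all $k$, because $S$ is always uniform. The winning part consists of two atoms. By \eqref{e:mass}, their masses under $\Pb^k$ differ from those under $\Pb^0$ by $\pm H_k(s)$; this also holds for $s\notin[0,1]$, where the difference is zero. Thus $d_k(b)=0$ unless $s\in I_k$, which happens for at most one $k$. In that case $s>1/4$, so the atoms have $\Pb^k$-masses at least
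\[
\Pb^k[S\le1/4,\,Y=1]=\frac1{32}\qquad\text{and}\qquad\Pb^k[S\le1/4,\,Y=0]=\frac7{32}.
\]
By \eqref{e:chi}, $d_k(b)\le64H_k(s)^2\le4\alpha^2/K^2$.

Take $\alpha=1/8$ and $K=\lfloor T^{1/3}\rfloor+1$, so that $2\le K\le2T^{1/3}$ and $T\le K^3$. Then $T\sum_kd_k(b)\le K/16$, and Lemma~\ref{l:test} gives regret at least $T/(256K)\ge T^{2/3}/512$.
\end{proof}

\subsection{I.I.D.\ -- Transparent and Full Feedback}

Both bounds of this section come from changing the parameters in Section~\ref{s:semi}.

\subsubsection{A $\sqrt{T\ln T}$ Upper Bound}

\begin{theorem}\label{th:4}
With i.i.d.\ environments and transparent feedback, some algorithm $\cA$ has $R_T(\cA)\le2\sqrt T+4\sqrt{T\ln T}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:sample} to the transparent version with $K=\lceil\sqrt T\rceil\le T$.
\end{proof}

The algorithm of \cite{source} for this case does not need to know $T$. To get the same property, restart ours with horizons $1,2,4,\dots$. In an i.i.d.\ environment every round contributes a nonnegative amount to the regret, so cutting the last run short does no harm. The bound is multiplied by at most $2+\sqrt2$, which for $T\ge2$ leaves it below $22\sqrt{T\ln T}$.

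\subsubsection{A $\sqrt T$ Lower Bound for Smooth Environments}

\begin{theorem}\label{th:5}
Let $\sigma\le1/8$. With $\sigma$-smooth i.i.d.\ environments and full feedback, every algorithm $\cA$ has $R_T(\cA)\ge\sqrt T/512$.
\end{theorem}

\begin{proof}
Use the hard family with $K=2$ and $\alpha=1/(8\sqrt T)$. The feedback is a function of $(S,Y)$ and the independent noise $U$. Writing $q(s)=s+H_k'(s)$, which lies in $[1/8,7/8]$ on $I_k$, we get from \eqref{e:chi}
\[
d_k(b)\le\int_{I_k}\frac{\alpha^2}{q(s)(1-q(s))}\,\mathrm ds\le\frac14\cdot\frac{64}{7}\,\alpha^2\le3\alpha^2.
\]
So $T\sum_kd_k(b)\le6/64\le K/8$, and Lemma~\ref{l:test} gives regret at least $\alpha T/64=\sqrt T/512$.
\end{proof}

\section{The Adversarial Setting}

Against a smooth adversary, a uniform grid takes the place of the sampled one. Without smoothness, no algorithm can learn.

\subsection{Smooth -- Bandit Feedback}

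\begin{proposition}\label{p:uniform}
In every $\sigma$-smooth adversarial environment, \grid{} on the grid $\{0,1/K,\dots,(K-1)/K\}$ has regret at most $T/(\sigma K)+\rho$, with $\rho$ as in Lemma~\ref{l:grid}.
\end{proposition}

\begin{proof}
For every $b$ we have $b-b^-\le1/K$, so smoothness gives $\Pb[b^-<M_t\le b]\le1/(\sigma K)$. By Lemma~\ref{l:round}, replacing $b$ with $b^-$ costs at most $T/(\sigma K)$. Lemma~\ref{l:grid}, applied conditionally on the sequence of auctions, bounds the regret against $b^-$ by $\rho$.
\end{proof}

\begin{theorem}\label{th:6}
With $\sigma$-smooth adversarial environments and bandit feedback, some algorithm $\cA$ has $R_T(\cA)\le(8+1/\sigma)T^{2/3}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:uniform} to the bandit version with $K=\lceil T^{1/3}\rceil\le2T^{1/3}$.
\end{proof}

\subsection{Smooth -- Transparent Feedback}

\begin{theorem}\label{th:7}
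With $\sigma$-smooth adversarial environments and transparent feedback, some algorithm $\cA$ has $R_T(\cA)\le1/\sigma+4\sqrt{T\ln T}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:uniform} to the transparent version with $K=T$.
\end{proof}

\subsection{Non-Smooth -- Full Feedback}

We let the competing bids perform a binary search driven by the valuations. The end point of the search separates the valuable items from the worthless ones, although each valuation is unpredictable when it arrives.

\begin{theorem}\label{th:8}
With adversarial environments and full feedback, every algorithm $\cA$ has $R_T(\cA)\ge T/4$.
\end{theorem}

\begin{proof}
Fix $\e\in(0,1/4)$, let $V_1,\dots,V_T$ be independent fair bits, and set
\[
M_t=\frac12+\e+\e\sum_{j<t}(2V_j-1)2^{-j}\in\Bigl(\frac12,\frac12+2\e\Bigr),\qquad t=1,\dots,T+1.
\]
The bit $V_t$ is independent of $(B_t,M_t)$, and $M_t>1/2$. So in each round the learner earns $\E[(1/2-B_t)\ind{B_t\ge M_t}]\le0$.

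Let $b^\star=M_{T+1}$. In the sum $b^\star-M_t=\e\sum_{j=t}^T(2V_j-1)2^{-j}$, the first term strictly outweighs all the others together. Hence $b^\star$ wins exactly when $V_t=1$, and its expected total utility is at least $\frac T2(\frac12-2\e)$. Some realization of the bits therefore gives a fixed sequence, and a fixed bid $b^\star$, against which $\cA$ has regret at least $T(1/4-\e)$. Let $\e\downarrow0$.
\end{proof}

\section{Conclusion}

The sublinear rates in the characterization of \citet{source} all follow from one rounding inequality, one potential calculation, and one family of hard instances. The linear rates follow from two short arguments about fair coins. The $T^{2/3}$ regime is now determined up to constants in all five of its cases. As in the original paper, a factor $\sqrt{\ln T}$ separates the bounds in the $\sqrt T$ regime, and we have not determined the optimal dependence on $\sigma$.

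\begin{thebibliography}{99}

\bibitem[Abernethy et~al.(2015)]{abernethy}
J.~Abernethy, C.~Lee, and A.~Tewari. Fighting bandits with a new kind of smoothness. In \emph{NIPS}, 2015.

\bibitem[Akerlof(1970)]{akerlof}
G.~A. Akerlof. The market for ``lemons'': Quality uncertainty and the market mechanism. \emph{Quarterly Journal of Economics}, 84(3):488--500, 1970.

\bibitem[Alon et~al.(2017)]{alon}
N.~Alon, N.~Cesa-Bianchi, C.~Gentile, S.~Mannor, Y.~Mansour, and O.~Shamir. Nonstochastic multi-armed bandits with graph-structured feedback. \emph{SIAM J. Comput.}, 46(6):1785--1826, 2017.

\bibitem[Audibert and Bubeck(2010)]{inf}
J.-Y. Audibert and S.~Bubeck. Regret bounds and minimax policies under partial monitoring. \emph{J. Mach. Learn. Res.}, 11:2785--2836, 2010.

\bibitem[Auer et~al.(2002)]{auer}
P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.}, 32(1):48--77, 2002.

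\bibitem[Cesa-Bianchi et~al.(2024)]{source}
N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, F.~Fusco, and S.~Leonardi. The role of transparency in repeated first-price auctions with unknown valuations. In \emph{STOC}, pages 225--236, 2024. Full version: arXiv:2307.09478.

\bibitem[Cesa-Bianchi et~al.(2025)]{mm}
N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, L.~Foscari, and V.~Pathak. Market making without regret. In \emph{COLT}, 2025. arXiv:2411.13993.

\bibitem[Feng et~al.(2018)]{feng}
Z.~Feng, C.~Podimata, and V.~Syrgkanis. Learning to bid without knowing your value. In \emph{EC}, pages 505--522, 2018.

\bibitem[Han et~al.(2020)]{han}
Y.~Han, Z.~Zhou, and T.~Weissman. Optimal no-regret learning in repeated first-price auctions. arXiv:2003.09795, 2020.

\bibitem[Haussler et~al.(1994)]{hlw}
D.~Haussler, N.~Littlestone, and M.~K. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Information and Computation}, 115(2):248--292, 1994.

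\bibitem[Kleinberg and Leighton(2003)]{kl}
R.~Kleinberg and T.~Leighton. The value of knowing a demand curve: Bounds on regret for online posted-price auctions. In \emph{FOCS}, 2003.

\bibitem[Lattimore and Szepesv\'ari(2020)]{ls}
T.~Lattimore and C.~Szepesv\'ari. \emph{Bandit Algorithms}. Cambridge University Press, 2020.

\bibitem[Littlestone(1988)]{littlestone}
N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2:285--318, 1988.

\bibitem[Potfer and Perchet(2025)]{potfer}
M.~Potfer and V.~Perchet. Comparing uniform price and discriminatory multi-unit auctions through regret minimization. arXiv:2510.19591, 2025.

\bibitem[Weed et~al.(2016)]{weed}
J.~Weed, V.~Perchet, and P.~Rigollet. Online learning in repeated auctions. In \emph{COLT}, pages 1562--1583, 2016.

\bibitem[Wen et~al.(2025)]{wen}
Y.~Wen, Y.~Han, and Z.~Zhou. Joint value estimation and bidding in repeated first-price auctions. arXiv:2502.17292, 2025.

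\end{thebibliography}

\end{document}
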